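\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PM}{\mathbf{PM}}
\newcommand{\cP}{\mathcal P}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bfv}{\mathbf v}
\newcommand{\EE}{\mathbb E}
\newcommand{\ex}{\operatorname{exc}}
\newcommand{\Ram}{\operatorname{Ram}}

\title[Matchings at and below the Keevash--Knox--Mycroft threshold]{Hypergraph matchings at and below the Keevash--Knox--Mycroft threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

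\begin{abstract}
Let $k\ge3$, $1\le\ell<k$ and $\delta^*=1-(1-1/k)^{k-\ell}$. A theorem of Gan and Han, combined with the recent proof of Feige's conjecture, shows that perfect matchings can be found in polynomial time in $n$-vertex $k$-uniform hypergraphs with minimum $\ell$-degree at least $\delta\binom{n-\ell}{k-\ell}$, for each fixed $\delta>\delta^*$. For $\delta<\delta^*$ the decision problem is NP-complete.

We determine what happens at the transition. If the minimum $\ell$-degree is at least $\delta^*\binom{n-\ell}{k-\ell}-cn^{k-\ell-1}$, we find a perfect matching, or decide that there is none, in deterministic time $O(n^k)+2^{O(c)}$. Thus the problem is solvable in linear time for every $\delta\ge\delta^*$, and in polynomial time for $c=O(\log n)$. The term $n^k$ is optimal, and so is the range $c=O(\log n)$ under the Exponential Time Hypothesis. The algorithm extends to matchings of any prescribed size.
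\end{abstract}

\maketitle

\section{Introduction}

A maximum matching in a graph can be found in polynomial time~\cite{Edm}, while the perfect matching problem for hypergraphs is NP-complete~\cite{Karp}. On the other hand, hypergraphs of very large minimum degree always have perfect matchings. This paper locates the point between these extremes at which the problem becomes tractable, and determines its complexity there.

A \emph{$k$-graph} $H$ has a vertex set $V(H)$ and a family $E(H)$ of $k$-element subsets of it, called edges. A \emph{matching} is a family of pairwise disjoint edges, and it is \emph{perfect} if its union is $V(H)$. We write $\delta_\ell(H)$ for the largest $d$ such that every $\ell$-set of vertices lies in at least $d$ edges. Following Karpi\'nski, Ruci\'nski and Szyma\'nska~\cite{KRS}, Keevash, Knox and Mycroft~\cite{KKM} considered the problem below.

\begin{problem}
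Fix $k\ge3$, $1\le\ell<k$ and $\delta\in[0,1]$. An instance of $\PM(k,\ell,\delta)$ is a $k$-graph $H$ on $n\in k\mathbb N$ vertices with $\delta_\ell(H)\ge\delta\binom{n-\ell}{k-\ell}$, and the task is to decide whether $H$ has a perfect matching. How hard is this task?
\end{problem}

Throughout the paper, $k\ge3$ and $1\le \ell<k$ are fixed, and
\[
\delta^*:=1-(1-1/k)^{k-\ell}\ge 1/k.
\]
Szyma\'nska~\cite{Szy} proved that $\PM(k,\ell,\delta)$ is NP-complete for $\delta<\delta^*$.

\begin{conjecture}[Keevash, Knox and Mycroft~\cite{KKM}]\label{conj}
If $\delta>\delta^*$, then $\PM(k,\ell,\delta)$ is in P.
\end{conjecture}

The case $\ell=k-1$ was proved in~\cite{KKM}, and further cases by Han and Treglown~\cite{HT}. Gan and Han~\cite{GH} gave a polynomial-time algorithm for every $\delta>c^*_{k,\ell}$, where $c^*_{k,\ell}$ is the asymptotic $\ell$-degree threshold for perfect fractional matchings. In 2026, Feige's conjecture on sums of nonnegative random variables was proved by Fu, Han, Wang, Yan, Zhang and Zhou~\cite{Fu} and by Nie and Wei~\cite{NW}. By~\cite{AFHRRS,FJ} this gives $c^*_{k,\ell}=\delta^*$, so Conjecture~\ref{conj} is now a theorem.

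These results leave open what happens at $\delta=\delta^*$, and how far below this degree the problem stays tractable. They also leave open the order of the running time: the bound on its exponent in~\cite{GH} exceeds $k^{2^{\binom{2k-2}{k-1}}}$. Our main result addresses all three points, for matchings of any size.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm with the following property. Given an $n$-vertex $k$-graph $H$ and integers $0\le s\le n/k$ and $c\ge0$ such that
\begin{equation}\label{eq:deg}
\delta_\ell(H)\ge\binom{n-\ell}{k-\ell}-\binom{n-\ell-s}{k-\ell}-cn^{k-\ell-1},
\end{equation}
it finds a matching of size $s$ in $H$, or correctly reports that there is none, in time $O(n^k)+2^{O(c)}$.
\end{theorem}

Implicit constants depend only on $k$. We work on a word RAM and take $H$ to be given by its adjacency array, which can be built from an edge list in time $O(n^k)$. For $s=n/k$, the difference of binomial coefficients in~\eqref{eq:deg} is $\delta^*\binom{n-\ell}{k-\ell}+O(n^{k-\ell-1})$. This completes the classification of $\PM(k,\ell,\delta)$.

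\begin{corollary}
For every $\delta\ge\delta^*$, the problem $\PM(k,\ell,\delta)$ and its search version can be solved in time $O(n^k)$, which is linear in the number of edges. Hence, unless P${}={}$NP, the problem is in P if and only if $\delta\ge\delta^*$.
\end{corollary}

For a function $c=c(n)\ge0$, let $\PM_c(k,\ell)$ be the perfect matching problem for $k$-graphs with $\delta_\ell(H)\ge\delta^*\binom{n-\ell}{k-\ell}-c(n)n^{k-\ell-1}$. The next result shows that neither term of our running time can be substantially improved. ETH denotes the Exponential Time Hypothesis.

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}[label=$(\arabic*)$]
\item If $c(n)=O(\log n)$, then $\PM_c(k,\ell)$ is in P. If $c(n)/\log n\to\infty$, then it has no polynomial-time algorithm unless ETH fails.
\item If $c$ is a sufficiently large constant, then every deterministic algorithm for $\PM_c(k,\ell)$ reads $\Omega(n^k)$ entries of the adjacency array in the worst case.
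\end{enumerate}
\end{theorem}

\subsection{Space barriers and divisibility barriers}
Take a set $A$ of $s$ vertices, and let the edges be all $k$-sets that meet $A$. This \emph{space barrier} has no matching of size $s+1$, and it satisfies~\eqref{eq:deg} with equality for $c=0$. So $c$ measures how far the degree falls below that of the space barrier. In a \emph{divisibility barrier} the obstruction is arithmetic. For instance, there is no perfect matching if some set of odd size meets every edge in an even number of vertices.

Above $\delta^*$ only divisibility barriers matter, while in our range both kinds occur. We show that in linear time one can either solve the problem or reduce it to finding $O(c)$ disjoint edges on the large side of an approximate space barrier. For $c$ linear in $n$, the last problem is already the general one.

\subsection{Related work}
For $\ell=k-1$, Han~\cite{Han} solved the endpoint $\delta=1/k$ in time $O(n^{3k^2-5k})$. Han and Keevash~\cite{HK} gave a polynomial-time algorithm for $\delta_{k-1}(H)\ge n/k-c$, for each constant $c$. Theorem~\ref{thm:main} extends these results to all $\ell$ and to unbounded $c$, and improves the running time.

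Han, Lu, Wang and Yuan~\cite{HLWY} recently found the exact minimum $\ell$-degree that forces a perfect matching, using a stability theorem of Cao, Liu and Zhang~\cite{CLZ}. Their result makes the decision problem $\PM(k,\ell,\delta^*)$ trivial when $\delta^*>1/2$. It does not decide instances below the existence threshold. To our knowledge, the endpoint was open for $\ell\le k-2$ and $\delta^*<1/2$.

For graphs, the distance below a degree threshold has been used as a parameter by Jansen, Kozma and Nederlof~\cite{JKN} for Hamilton cycles, and by Gan, Han and Hu~\cite{GHH} for clique factors.

\section{A partition lemma and two structural theorems}

Put $m:=k-\ell$. Let $H$ be a $k$-graph on a set $V$ of $n$ vertices. For $S\subseteq V$, let $N(S)$ be the family of sets $T\subseteq V\setminus S$ with $S\cup T\in E(H)$. If $|S|=k-1$, we regard $N(S)$ as a set of vertices. Let $\deg(v,U)$ be the number of members of $N(v)$ inside $U$, and let $e(U)$ be the number of edges inside $U$.

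The notation $x\ll y$ means that $x$ is positive and sufficiently small in terms of $y$ and $k$. In estimates such as $O(\gamma n)$, the implicit constant depends only on $k$. In running times it may depend on the constants of a hierarchy, all of which are eventually fixed in terms of $k$.

\subsection{Sparse sets}
We call $H$ \emph{$\eps$-dense} if $\delta_\ell(H)\ge(\delta^*-\eps)\binom{n-\ell}{m}$. For $\eps\le1/(2k)$, double counting then gives
\begin{equation}\label{eq:vdeg}
\delta_1(H)\ge(\delta^*-\eps)\binom{n-1}{k-1}\ge\frac1{2k}\binom{n-1}{k-1}.
\end{equation}
A set $B\subseteq V$ is \emph{$\gamma$-sparse} if $|B|\ge(1-1/k-\gamma)n$ and $e(B)\le\gamma n^k$. The algorithm first looks for such a set.

\begin{lemma}\label{lem:find}
Suppose $1/n\ll\gamma\ll\sigma\ll1/k$ and $H$ is $\gamma$-dense. In time $O(n^k)$ we can either find a $\sigma$-sparse set or correctly conclude that $H$ has no $\gamma$-sparse set.
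\end{lemma}

\begin{theorem}[Extremal case]\label{thm:ext}
Suppose $1/n\ll\sigma\ll1/k$. Let $H$ be $\sigma$-dense and satisfy~\eqref{eq:deg} with $s=\lfloor n/k\rfloor$. Given a $\sigma$-sparse set, we can find a matching of size $s$, or report that there is none, in time $O(n^k)+2^{O(c)}$.
\end{theorem}

\subsection{Reachability and index vectors}
Fix $\alpha:=1/(12k\cdot k!)$. Distinct vertices $u,v$ are \emph{reachable} if $|N(u)\cap N(v)|\ge\alpha n^{k-1}$. This is the simplest case of a notion of Lo and Markstr\"om~\cite{LM}.

Let $\cP=\{V_0,V_1,\dots,V_r\}$ be a partition of $V$, in which parts may be empty. The \emph{index vector} of $S\subseteq V$ is $\bfi(S):=(|S\cap V_1|,\dots,|S\cap V_r|)$. Let $I(\cP)$ be the set of index vectors of \emph{all} edges of $H-V_0$. Let $L(\cP)$ be the subgroup of $\mathbb Z^r$ that it generates.

\begin{definition}
We call $\cP$ a \emph{$(C,K)$-partition} if the following hold with $g:=C(|V_0|+1)$.
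\begin{enumerate}[label=$(\mathrm P\arabic*)$]
\item $r<3k$ and $|V_0|\le K$.
\item For each $i\in[r]$ there is a set $Z_i$ of at most $K$ pairwise reachable vertices such that every vertex of $V_i$ is reachable to at least $g$ vertices of $Z_i$.
\item For each $\bfv\in I(\cP)$ there is a matching $M_\bfv$ in $H-V_0$ consisting of $g$ edges with index vector $\bfv$.
\end{enumerate}
The sets $Z_i$ and the matchings $M_\bfv$ are regarded as part of the data.
\end{definition}

\begin{lemma}\label{lem:part}
Suppose $C,K\in\mathbb N$ and $1/n\ll1/K\ll1/C$. If $\delta_1(H)\ge\frac1{2k}\binom{n-1}{k-1}$, then a $(C,K)$-partition can be found in time $O(n^k)$.
\end{lemma}

\subsection{Solubility and the structural theorem}
We adapt the notion of solubility from~\cite{KKM,GH}. A \emph{solution} for $\cP$ is a pair $(M,R)$ with the following properties:
\begin{itemize}
\item $M$ is a matching, all of whose edges meet $V_0$;
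\item $R$ is a set of $n-k\lfloor n/k\rfloor$ vertices outside $V(M)$;
\item $V_0\subseteq V(M)\cup R$ and $\bfi\big(V\setminus(V(M)\cup R)\big)\in L(\cP)$.
\end{itemize}

\begin{theorem}[Non-extremal case]\label{thm:str}
Suppose $1/n\ll1/K\ll1/C\ll\eps\ll\gamma\ll1/k$. Let $H$ be $\eps$-dense with no $\gamma$-sparse set, and let $\cP$ be a $(C,K)$-partition. Then $H$ has a matching of size $\lfloor n/k\rfloor$ if and only if $\cP$ has a solution. Given $\cP$, we can decide this, and find the matching if it exists, in time $O(n^k)$.
\end{theorem}

\section{Highlights of the proof: a comparison with the Gan--Han proof}

As in~\cite{Han,HT,GH}, divisibility is handled through a vertex partition and a lattice. The proof in~\cite{GH} needs a linear surplus in the degree, so that an almost perfect matching survives the removal of an absorbing family of linear size. The large exponent in its running time comes from constructing that family and from a brute-force search around the exceptional set. We make three changes.

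First, we replace the surplus by stability. A $k$-graph with no sparse set has perfect fractional matchings robustly, even slightly below $\delta^*$. A $k$-graph with a sparse set is treated directly. This division is standard for existence results; see~\cite{Han,LYY,HLWY}.

Second, we use only boundedly many absorbers. Following the idea of iterative absorption (see~\cite{GKLO}), we push the uncovered vertices into a prescribed set $W$ of bounded size, and prepare an absorber for each relevant subset of $W$. Thus an index vector needs only a bounded number of disjoint edges to be usable. The edges with all other index vectors can be covered by $V_0$. As a result, the partition lemma is short, and no bound on the index of the lattice is needed.

Third, we replace the regularity lemma by deterministic sampling. In time $O(n^k)$ we split $V$ into blocks of bounded size, each of which has nearly the same subgraph statistics as $H$ (Lemma~\ref{lem:sample}). Matchings inside the blocks are then found by exhaustive search. The splitting combines a halving scheme in the style of Chazelle and Matou\v sek~\cite{CM} with vector balancing, as in kernel thinning~\cite{DM}, and with an induction on the uniformity. For graphs, subgraph densities were approximated in deterministic time $O(n^2)$ by Fox, Lov\'asz and Zhao~\cite{FLZ}, by a different method.

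\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:lower}}

We use the following known result; see Fellows et al.~\cite{Fel}. A short proof is included in Section~\ref{sec:tools}.

\begin{lemma}\label{lem:pack}
Given an $n$-vertex $k$-graph and $t\le n/k$, we can find a matching of size $t$, or report that there is none, in time $O(n^k)+2^{O(t)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first reduce to the case $s=\lfloor n/k\rfloor$. Add $u:=\lfloor(n-ks)/(k-1)\rfloor$ new vertices, and make every $k$-set containing a new vertex an edge. The new $k$-graph has a matching of size $s+u$ if and only if $H$ has one of size $s$, and these matchings are easily converted into each other. Moreover, $s+u=\lfloor(n+u)/k\rfloor$. Condition~\eqref{eq:deg} says that every $\ell$-set lies in at most $\binom{n-s-\ell}{m}+cn^{m-1}$ non-edges. It is preserved, since neither $n-s$ nor the family of non-edges has changed.

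So let $s=\lfloor n/k\rfloor$, and fix
\[
1/n_0\ll1/K\ll1/C\ll\eps\ll\gamma\ll\sigma\ll1/k.
\]
If $n<n_0$, use exhaustive search. If $n\ge n_0$ and $H$ is not $\eps$-dense, then~\eqref{eq:deg} gives $c=\Omega(\eps n)$, and we apply Lemma~\ref{lem:pack} with $t=s$. Otherwise apply Lemma~\ref{lem:find}. If it returns a $\sigma$-sparse set, we finish by Theorem~\ref{thm:ext}. If not, then $H$ has no $\gamma$-sparse set, and we finish by~\eqref{eq:vdeg}, Lemma~\ref{lem:part} and Theorem~\ref{thm:str}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The first assertion of (1) follows from Theorem~\ref{thm:main}. For the rest we use the padding construction of~\cite{Szy}. Let $F$ be a $k$-graph on $N\ge k$ vertices, where $N\le n$ are multiples of $k$. Form an $n$-vertex $k$-graph $H$ containing $F$ by choosing a set $A$ of $(n-N)/k$ vertices outside $V(F)$ and adding all $k$-sets that meet $A$. A perfect matching of $H$ has at least $N/k$ edges that miss $A$. It follows that $H$ has a perfect matching if and only if $F$ does. Also,
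\[
\delta_\ell(H)\ge\binom{n-\ell}{m}-\binom{n-\ell-|A|}{m}\ge\delta^*\binom{n-\ell}{m}-O(N)\,n^{m-1}.
\]

Suppose that $c(n)/\log n\to\infty$ and that $\PM_c(k,\ell)$ has a polynomial-time algorithm. Fix any $\eta>0$ and take $n=k\lceil2^{\eta N}\rceil$. For large $N$, the $k$-graph $H$ is an instance of $\PM_c(k,\ell)$. So we can decide whether $F$ has a perfect matching in time $2^{O(\eta N)}$, for arbitrarily small $\eta$. For $k=3$ this contradicts ETH, by the sparsification lemma and the linear-size reduction from 3-SAT to 3-dimensional matching~\cite{IPZ,JLL}. The case $k>3$ follows from the case $k=3$: given a $3$-graph on $N$ vertices, add $N/3$ disjoint new $(k-3)$-sets and extend every edge by each of them.

For (2), take $N=k$ and let $F$ have no edges. Then $H$ has no perfect matching, but adding any one of the $\Omega(n^k)$ $k$-sets that miss $A$ creates one. So an algorithm run on $H$ must read all of these entries.
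\end{proof}

\noindent\textbf{Organization.}
Section~\ref{sec:tools} collects tools and proves Lemmas~\ref{lem:pack} and~\ref{lem:part}. Section~\ref{sec:sample} develops the sampling procedure and proves Lemma~\ref{lem:find}. Section~\ref{sec:cover} constructs almost perfect matchings. Theorems~\ref{thm:str} and~\ref{thm:ext} are proved in Sections~\ref{sec:str} and~\ref{sec:ext}.

\section{Useful tools}\label{sec:tools}

A \emph{fractional matching} is a nonnegative weighting of the edges in which every vertex receives total weight at most $1$. Its \emph{size} is the sum of the weights, and it is \emph{perfect} if its size is $n/k$. We quote two results. The first is Feige's inequality; see~\cite{MS} for a short self-contained proof.

\begin{theorem}[{\cite[Theorem 1.1]{Fu}}]\label{thm:feige}
If $X_1,\dots,X_m$ are independent nonnegative random variables with means at most $1$, and $t\ge m+1$, then $\Pr[X_1+\dots+X_m\ge t]\le1-(1-1/t)^m$.
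\end{theorem}

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
Suppose $\zeta\ll\eta,1/k$. Let $w$ be a fractional matching of a $k$-graph in which every pair of vertices lies in edges of total weight at most $\zeta$. Then the $k$-graph has a matching whose size is at least $1-\eta$ times the size of $w$.
\end{theorem}

\subsection{Representative families}
The following is a standard sunflower-type reduction; compare~\cite{Fel,vB}.

\begin{lemma}\label{lem:rep}
Let $\mathcal F$ be a family of $j$-subsets of an $n$-set, where $1\le j\le k$, and let $1\le p\le n$. In time $O(n^k)$ we can find $\mathcal F'\subseteq\mathcal F$ with $|\mathcal F'|\le p^j$ and the following property. If $|Y|<p$ and some member of $\mathcal F$ misses $Y$, then some member of $\mathcal F'$ misses $Y$.
\end{lemma}

\begin{proof}
Scan $\mathcal F$, and keep a member $e$ unless some $S\subsetneq e$, possibly empty, already lies in $p^{j-|S|}$ kept members. Using one counter for each $S$, this takes constant time per member. Every set $S$ with $|S|\le j$ lies in at most $p^{j-|S|}$ kept members. Suppose that $e$ misses $Y$ and was rejected because of $S$. At most $|Y|p^{j-|S|-1}<p^{j-|S|}$ of the kept members containing $S$ meet $Y$, so one of them misses $Y$.
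\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
We may assume $t\ge1$. Apply Lemma~\ref{lem:rep} to the edge set with $p=kt$. The edges of any matching of size $t$ can be replaced, one at a time, by kept edges. So it suffices to search among the at most $(kt)^k$ kept edges. Deterministic colour coding~\cite{AYZ} does this in time $2^{O(t)}$: one runs through $2^{O(t)}$ colourings with $kt$ colours, such that every set of $kt$ remaining vertices is coloured injectively by one of them, and uses dynamic programming over sets of colours.
\end{proof}

\subsection{Sparse sets and stability}

\begin{lemma}\label{lem:sparse}
Suppose $1/n\ll\gamma\ll1/k$. Let $H$ be $\gamma$-dense, let $B$ be $\gamma$-sparse, and put $A:=V\setminus B$. Then
\begin{enumerate}[label=$(\arabic*)$]
\item $|B|=(1-1/k\pm O(\gamma))n$;
\item only $O(\gamma n^k)$ non-edges meet $A$ and have at least $\ell$ vertices in $B$;
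\item at least a quarter of all $(k-1)$-sets $T$ satisfy $|N(T)\triangle A|\le\sqrt\gamma\,n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Count the pairs $(S,e)$ in which $S\subseteq B$ is an $\ell$-set and $e\supseteq S$ is a non-edge. There are at most
\[
\binom{|B|}{\ell}\big((1-1/k)^m+\gamma\big)\binom{n-\ell}{m}
\]
of them. The non-edges inside $B$ already contribute
\[
\binom{|B|}{\ell}\binom{|B|-\ell}{m}-\binom k\ell e(B)\ge\binom{|B|}{\ell}\big((|B|/n)^m-O(\gamma)\big)\binom{n-\ell}{m}.
\]
As $|B|/n\ge1-1/k-\gamma$, this proves (1) and (2). By (2) and the bound on $e(B)$, the average of $|N(T)\triangle A|$ over the $(k-1)$-subsets of $B$ is $O(\gamma n)$. These form more than a third of all $(k-1)$-sets, because $(1-1/k)^{k-1}>1/e$. Markov's inequality gives (3).
\end{proof}

We will often use that a set differing from a $\gamma$-sparse set in at most $\lambda n$ vertices is $(\gamma+\lambda)$-sparse.

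Stability results close to the next lemma appear in~\cite{CLZ,HLWY}. We derive the form we need from Theorem~\ref{thm:feige}, using the duality argument of~\cite{AFHRRS,FJ}.

\begin{lemma}\label{lem:stab}
Suppose $1/n\ll\eps\ll\beta,1/k$. If $H$ is $\eps$-dense and has no perfect fractional matching, then it has a $\beta$-sparse set that contains no edge.
\end{lemma}

\begin{proof}
We first determine the relevant case of equality in Theorem~\ref{thm:feige}.

\begin{claim}\label{cl:eq}
Let $X_1,\dots,X_m$ be independent copies of a random variable $X\in[0,k]$ with $\EE X\le1$. If $\Pr[\sum X_i\ge k]\ge\delta^*$, then $\Pr[X=0]=1-1/k$ and $\Pr[X=k]=1/k$.
\end{claim}

\begin{proof}
The bound in Theorem~\ref{thm:feige} is strictly decreasing in $t$, and equals $\delta^*$ at $t=k\ge m+1$. Rescaling therefore shows that $\EE X=1$. Hence the law of $X$ is a mixture $\int\nu_\theta\,d\pi(\theta)$, where $\theta=(a,b)\in[0,1]\times[1,k]$ and $\nu_\theta$ is the law with mean $1$ supported on $\{a,b\}$.

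Let $F(\theta_1,\dots,\theta_m)$ be the probability that independent variables with laws $\nu_{\theta_1},\dots,\nu_{\theta_m}$ have sum at least $k$. Then $F$ is upper semicontinuous, $F\le\delta^*$ by Theorem~\ref{thm:feige}, and $\int F\,d\pi^m\ge\delta^*$. So $\{F=\delta^*\}$ is a closed set of full measure, and it contains $(\theta,\dots,\theta)$ for every $\theta$ in the support of $\pi$. Thus it suffices to prove the claim when $X$ has law $\nu_{(a,b)}$.

Since $m<k$, the variable $X$ is not constant, so $a<1<b$. If $a>0$, apply Theorem~\ref{thm:feige} to $(X-a)/(1-a)$ with $t=(k-ma)/(1-a)>k$ to get a contradiction. So $a=0$.

Suppose that $b<k$, and put $j:=\lceil k/b\rceil\ge2$. The sum reaches $k$ only if at least $j$ of the variables are nonzero, so $j\le m$. Let $Y$ be $1/j$ times the $j$th smallest of $m$ independent uniform points of $[0,1]$. As $1/b\le j/k$, we have
\[
\Pr\Big[\sum X_i\ge k\Big]\le\Pr[\mathrm{Bin}(m,j/k)\ge j]=\Pr[Y\le1/k].
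\]
We bound this as in Gr\"unbaum's inequality~\cite{Gru}. The variable $Y$ is a linear function of a uniform point of an $m$-dimensional simplex. By the Brunn--Minkowski inequality, $h(y):=\Pr[Y>y]^{1/m}$ is concave on $[0,1/j]$. It is not affine, since $h(y)=1-O(y^2)$ near $0$ and $h(1/j)=0$. The density of $Y$ is positive on $(0,1/j)$, and $\EE Y=1/(m+1)$. So Jensen's inequality is strict:
\[
h\Big(\frac1{m+1}\Big)>\EE h(Y)=\int_0^1u^{1/m}\,du=1-\frac1{m+1}.
\]
As $h(0)=1$ and $1/k\le1/(m+1)$, concavity gives $h(1/k)>1-1/k$. Hence $\Pr[Y\le1/k]<\delta^*$, a contradiction. So $b=k$.
\end{proof}

By linear programming duality, there are vertex weights $w_v\ge0$ with sum less than $n/k$ such that every edge has weight at least $1$. Let $S$ consist of $\ell$ vertices of smallest weight, and let $\bar w<1/k$ be their average weight. Put $x_v:=0$ for $v\in S$, and
\[
x_v:=\min\Big\{k,\ \frac{w_v-\bar w}{1/k-\bar w}\Big\}\ge0\qquad\text{for }v\notin S.
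\]
Then $\sum_vx_v\le n$. Also $\sum_{v\in e}x_v\ge k$ for every edge $e$ that contains $S$ or is disjoint from $S$. In particular, $B:=\{v\notin S:x_v<1\}$ contains no edge. If $X$ is the value of $x_v$ at a uniformly random vertex, then $\EE X\le1$ and
\[
\Pr\Big[\sum_{i\le m}X_i\ge k\Big]\ge m!\,|N(S)|/n^m\ge\delta^*-\eps-O(1/n).
\]

If the lemma failed for some $\beta$, there would be a sequence of counterexamples with $\eps\to0$ and $n\to\infty$. Pass to a subsequence along which the law of $X$ converges weakly. The set $\{\sum x_i\ge k\}$ is closed, so the limit satisfies the hypothesis of Claim~\ref{cl:eq}. The set $[0,1)$ is open in $[0,k]$, so $\liminf|B|/n\ge1-1/k$. This is a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:part}}
Put $p:=3k$. Among any $p$ vertices, two are reachable. Otherwise the union of their neighbourhoods would have size at least
\[
\frac32\binom{n-1}{k-1}-\binom p2\alpha n^{k-1}>\binom n{k-1}.
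\]
By Ramsey's theorem, for each $J$ there is $\Ram(J)\ge J$ such that any $\Ram(J)$ vertices include $J$ pairwise reachable ones. Let $f$ be the $p^k$-fold iterate of the map $x\mapsto x+kC(x+1)$. Define $J_p:=2$ and
\[
J_i:=pC\big(f(\Ram(J_{i+1}))+1\big)\qquad\text{for }i=p-1,\dots,1.
\]
We may assume $K\ge J_1$.

Start with $U:=V$. At stage $i=1,2,\dots$, stop if $|U|<\Ram(J_i)$. Otherwise find a set $Z_i\subseteq U$ of $J_i$ pairwise reachable vertices, by examining $\Ram(J_i)$ vertices of $U$. Let $V_i$ consist of the vertices of $U$ that are reachable to at least $J_i/p$ vertices of $Z_i$. Note that $Z_i\subseteq V_i$. Remove $V_i$ from $U$. Each stage makes $O(n)$ reachability tests, each of cost $O(n^{k-1})$.

Suppose that $p$ stages are completed. Choose $z_p\in Z_p,\dots,z_1\in Z_1$ in this order. Each $z_j$ with $j>i$ is reachable to fewer than $J_i/p$ vertices of $Z_i$, so we can choose $z_i$ reachable to none of them. This gives $p$ vertices of which no two are reachable, a contradiction. So the process stops after completing $r$ stages, where $1\le r<p$. Set $V_0:=U$, so that $|V_0|<\Ram(J_{r+1})$.

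Next, for each $\bfv\in I(\cP)$, greedily build a matching of $C(|V_0|+1)$ edges of $H-V_0$ with index vector $\bfv$. If this fails for some $\bfv$, move the vertices of the resulting maximal matching to $V_0$ and start this step again. Such a move removes $\bfv$ from $I(\cP)$ and adds no new vector, so there are at most $p^k$ moves. At the end (P3) holds and $|V_0|\le f(\Ram(J_{r+1}))$. Thus $J_i/p\ge J_r/p\ge C(|V_0|+1)$ for all $i\le r$, which gives (P1) and (P2). The total time is $O(n^k)$. \qed

\section{Deterministic sampling in linear time}\label{sec:sample}

Suppose that each element $x$ of a finite set $X$ is assigned a unit vector $\phi(x)$ in a Euclidean space. For $U\subseteq X$, write $\phi(U)$ for the average of $\phi$ over $U$. The vectors themselves will never be computed. We only need their inner products.

\begin{lemma}\label{lem:half}
Let $|U|\ge2$ and $1\le b\le|U|$. We can split $U$ into two sets whose sizes differ by at most one, such that each of them, $U'$, satisfies $\|\phi(U')-\phi(U)\|=O(b^{-1/2})$. This takes $O(b|U|)$ steps and $O(b|U|)$ evaluations of inner products $\langle\phi(x),\phi(y)\rangle$ to within $1/b$. The implicit constants are absolute.
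\end{lemma}

\begin{proof}
Pair up the elements of $U$, leaving at most one over. Divide the pairs into at most $2|U|/b$ groups of at most $b$ pairs each. In a group with pairs $\{x_j,y_j\}$, put $d_j:=\phi(x_j)-\phi(y_j)$. Choose signs $s_j$ in order, so that the estimated value of $\langle\sum_{i<j}s_id_i,s_jd_j\rangle$ is at most $0$. Its true value is then at most $4$. So each step increases the squared norm of the partial sum by at most $12$, and $\|\sum_js_jd_j\|\le\sqrt{12b}$.

Split each pair between the two sets according to its sign, and put the remaining element anywhere. The sums of $\phi$ over the two sets differ by a vector of norm $O(|U|b^{-1/2})$, and the lemma follows.
\end{proof}

Let $2\le Q\le|X|$, and let $d$ be the largest integer with $|X|/2^d\ge Q$. A \emph{$Q$-tree} on $X$ is a complete binary tree of depth $d$ whose nodes are subsets of $X$. Its root is $X$, and each internal node is partitioned into its two children, whose sizes differ by at most one. So a node of depth $i$ has $\lfloor|X|/2^i\rfloor$ or $\lceil|X|/2^i\rceil$ elements, and each leaf has between $Q$ and $2Q$ elements.

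We always split a node $U$ of depth $i$ by Lemma~\ref{lem:half}, with
\[
b=b(U):=\min\{|U|,\ Q(i+1)^4\}.
\]
Along any path from the root to a leaf,
\begin{equation}\label{eq:path}
\sum_Ub(U)^{-1/2}\le Q^{-1/2}\sum_{i\ge0}(i+1)^{-2}+\sum_U|U|^{-1/2}=O(Q^{-1/2}).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:find}}
Put $h:=\lfloor1/(2\sqrt\gamma)\rfloor$. For $Y\subseteq V$, let $\psi(Y)$ be the $h$th tensor power of the unit vector $n^{-1/2}(\mathbf 1_Y,\mathbf 1_{V\setminus Y})$. Then
\[
\langle\psi(Y),\psi(Y')\rangle=(1-|Y\triangle Y'|/n)^h.
\]
Let $X:=\binom V{k-1}$ and $\phi(T):=\psi(N(T))$. Each inner product can be computed in time $O(n)$. For a large absolute constant $Q$, compute a single path of a $Q$-tree on $X$, ending in a leaf $X'$. This takes time
\[
\sum_iO\big(Q(i+1)^4\,2^{-i}|X|\,n\big)=O(n^k).
\]
By~\eqref{eq:path}, $\|\phi(X')-\phi(X)\|\le1/16$. For each $T\in X'$, test whether $V\setminus N(T)$ is $\sigma$-sparse.

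It remains to show that one of these tests succeeds if $H$ has a $\gamma$-sparse set $V\setminus A$. By Lemma~\ref{lem:sparse}(3), $\langle\phi(X),\psi(A)\rangle\ge\frac14(1-\sqrt\gamma)^h\ge\frac18$. So some $T\in X'$ has $\langle\phi(T),\psi(A)\rangle\ge1/16$. This gives $|N(T)\triangle A|\le3n/h$, and hence $V\setminus N(T)$ is $\sigma$-sparse. \qed

\subsection{Preserving subgraph statistics}
Let $G$ be a $k$-graph and let $x=(x_1,\dots,x_q)$ be a tuple of its vertices. Define the $k$-graph $G[x]$ on $[q]$ by making a $k$-set $I$ an edge when $\{x_i:i\in I\}$ is an edge of $G$. In particular, these $x_i$ must be distinct. Let $\mu(U_1,\dots,U_q)$ be the law of $G[x]$ when the $x_i\in U_i$ are independent and uniform. In this subsection only, $k=1$ and $k=2$ are allowed, and constants may also depend on $q$.

\begin{lemma}\label{lem:sample}
Let $q\ge k\ge2$. Given a $k$-graph $G$ on a set $V$ of $n\ge Q\ge2$ vertices, we can compute in time $Q^{O(1)}n^k$ a $Q$-tree on $V$ with the following property. If $U$ is a node and each of $U_1,\dots,U_q$ is $U$ or a child of $U$, then the total variation distance between $\mu(U_1,\dots,U_q)$ and $\mu(V,\dots,V)$ is $O(Q^{-1/2})$.
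\end{lemma}

\begin{proof}
We use induction on $k$, together with the following statement.
\begin{itemize}
\item[$(*)_k$] For $q\ge k$ and $b\ge2$, and for an $n$-vertex $k$-graph $G$, the probability that $G[x]$ has no edge for a uniformly random $q$-tuple $x$ can be computed to within $1/b$ in time $b^{O(1)}n^k$.
\end{itemize}
For $k=1$ the probability is $(1-|E(G)|/n)^q$, so $(*)_1$ holds. For $k\ge2$, the lemma implies $(*)_k$: take $Q$ to be a large constant times $b^2$, and examine all $q$-tuples of one leaf, or of $V$ if $n<Q$. It remains to deduce the lemma for $k$ from $(*)_{k-1}$.

Consider a node $U$ of depth $i$. For $u\in U$, let $G_u$ be the $(k-1)$-graph on $U$ formed by the members of $N(u)$ inside $U$. Define a unit vector $\phi(u)$ with coordinates indexed by pairs $(y,J)$, where $y\in U^{q-1}$ and $J$ is a $(k-1)$-graph on $[q-1]$. The $(y,J)$ coordinate is $|U|^{-(q-1)/2}$ if $G_u[y]=J$, and $0$ otherwise. Then
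\[
\langle\phi(u),\phi(v)\rangle=\Pr_y\big[G_u[y]=G_v[y]\big]=\Pr_y\big[(G_u\triangle G_v)[y]\text{ has no edge}\big].
\]
By $(*)_{k-1}$, we can therefore split $U$ by Lemma~\ref{lem:half} in time $b(U)^{O(1)}|U|^k$. As $k\ge2$, the total time over all nodes is at most
\[
\sum_i2^i\big(Q(i+1)^4\big)^{O(1)}(n/2^i)^k=Q^{O(1)}n^k.
\]

For $U'\subseteq U$, let $p_{U'}(y,J)$ be the proportion of $u\in U'$ with $G_u[y]=J$. If $U'$ is a child of $U$, then the Cauchy--Schwarz inequality gives
\[
\EE_{y\in U^{q-1}}\sum_J|p_{U'}(y,J)-p_U(y,J)|=O\big(\|\phi(U')-\phi(U)\|\big)=O(b(U)^{-1/2}).
\]
Now pass from $(U,\dots,U)$ to $(U_1,\dots,U_q)$ one coordinate at a time. When coordinate $j$ is changed, let $y$ be the tuple of the other entries of $x$. The law of $y$ has density at most $3^{q-1}$ with respect to the uniform law on $U^{q-1}$. Moreover, $G[x]$ is determined by $y$ and $G_{x_j}[y]$. So each change moves $\mu$ by $O(b(U)^{-1/2})$ in total variation. Summing along the path from the root and using~\eqref{eq:path} completes the proof.
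\end{proof}

\section{Almost perfect matchings in linear time}\label{sec:cover}

The next lemma confines the uncovered vertices to a set of bounded size that is chosen in advance.

\begin{lemma}\label{lem:cover}
Suppose $1/n\ll1/Q\ll\eps\ll\gamma\ll1/k$. Let $H$ be $\eps$-dense with no $\gamma$-sparse set, and let $Y\subseteq V$ with $|Y|\le\sqrt n$. In time $O(n^k)$ we can find sets $W\subseteq W^*\subseteq V\setminus Y$, with $|W|\le2Q$ and $|W^*|\le\alpha n/2$, such that the following holds. Given any $D\subseteq V\setminus W^*$ with $|D|\le\sqrt n$, we can find in time $O(n^k)$ a matching in $H-D$ that covers every vertex outside $D\cup W$.
\end{lemma}

\begin{proof}
Choose further constants, with $q$ and $a$ integers, such that
\[
1/Q\ll1/q\ll\rho\ll\eta\ll\eps\ll\beta\ll\gamma\ll2^{-a}\ll\alpha.
\]
The $k$-graph $H':=H-Y$ is $2\eps$-dense and has no $(\gamma/2)$-sparse set. Call a $q$-vertex $k$-graph $G$ \emph{good} if $\delta_1(G)\ge\frac1{2k}\binom{q-1}{k-1}$ and $G-D'$ has a perfect fractional matching for every set $D'$ of at most $\eps q$ vertices.

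\begin{claim}\label{cl:good}
For a uniformly random $q$-tuple $x$ of vertices of $H'$, the $k$-graph $G:=H'[x]$ is good with probability at least $1-\rho$.
\end{claim}

\begin{proof}
We first show that, with probability at least $1-\rho$,
\begin{enumerate}[label=(\alph*)]
\item $G$ is $3\eps$-dense, and
\item there is no $(k-1)$-set $I$ for which $[q]\setminus N_G(I)$ is $(\gamma/3)$-sparse in $G$.
\end{enumerate}
The tuple has a repeated entry with probability $O(q^2/n)$. For (a), fix an $\ell$-set $I\subseteq[q]$ and condition on distinct values of the entries indexed by $I$. The expected degree of $I$ is at least $(\delta^*-5\eps/2)\binom{q-\ell}m$. By McDiarmid's inequality, the degree is too small with probability $e^{-\Omega(\eps^2q)}$.

For (b), condition on the entries indexed by $I$ forming a $(k-1)$-set $T$. Then $[q]\setminus N_G(I)=\{i:x_i\in B_T\}$, where $B_T:=V(H')\setminus N_{H'}(T)$. Since $B_T$ is not $(\gamma/2)$-sparse, it has too few vertices or too many edges. By McDiarmid's inequality, $[q]\setminus N_G(I)$ has the same defect with $\gamma/3$ in place of $\gamma/2$, except with probability $e^{-\Omega(\gamma^2q)}$. A union bound over the choices of $I$ proves the assertion.

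Assume (a) and (b). The bound on $\delta_1(G)$ follows from~\eqref{eq:vdeg}. If $|D'|\le\eps q$, then $G-D'$ is $O(\eps)$-dense. If it had no perfect fractional matching, Lemma~\ref{lem:stab} would give a $2\beta$-sparse set in $G$. Then Lemma~\ref{lem:sparse}(3) would give a set $I$ for which $[q]\setminus N_G(I)$ is $(2\beta+\sqrt{2\beta})$-sparse, contrary to (b).
\end{proof}

Apply Lemma~\ref{lem:sample} to $H'$. For every choice of $U_1,\dots,U_q$ allowed in that lemma,
\begin{equation}\label{eq:good}
\text{a $k$-graph with law $\mu(U_1,\dots,U_q)$ is good with probability at least $1-2\rho$.}
\end{equation}

\begin{claim}\label{cl:leaf}
Let $U$ be a leaf, and let $D'\subseteq U$ with $|D'|\le\eps|U|/2$. Then $H[U\setminus D']$ has a matching that leaves at most $\eta|U|$ of its vertices uncovered.
\end{claim}

\begin{proof}
Let $Z$ be a uniformly random $q$-subset of $U$. By~\eqref{eq:good} and Hoeffding's inequality, with probability at least $1-4\rho$ the $k$-graph $H[Z]$ is good and $|Z\cap D'|\le\eps q$. In this event, let $w_Z$ be a perfect fractional matching of $H[Z\setminus D']$. Otherwise let $w_Z:=0$.

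Each vertex lies in $Z$ with probability $q/|U|$, so $w:=(|U|/q)\,\EE w_Z$ is a fractional matching of $H[U\setminus D']$. Each pair of vertices receives weight at most $q/|U|\le q/Q$. The size of $w$ is at least $(|U\setminus D'|-4\rho|U|)/k$. Now apply Theorem~\ref{thm:kahn} with $\eta/2$ in place of $\eta$.
\end{proof}

Fix a path $V\setminus Y=W_0\supset W_1\supset\dots\supset W_d$ from the root to a leaf, and put $W_j:=\emptyset$ for $j>d$. Let $W:=W_d$ and $W^*:=W_a$. These sets have the required sizes. For $0\le i<d$, let $S_i:=W_i\setminus W_{i+1}$ be the other child of $W_i$.

Call $v\in S_i$ \emph{bad} if $\deg(v,W_{i+1})<\frac1{4k}\binom{|W_{i+1}|}{k-1}$. Take $x_1\in S_i$ and $x_2,\dots,x_q\in W_{i+1}$ at random. Given that $x_1$ is bad, Markov's inequality for the degree of the vertex $1$ shows that $H'[x]$ is not good with probability at least $1/2$. So by~\eqref{eq:good}, at most $4\rho|S_i|$ vertices of $S_i$ are bad.

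Let $F$ consist of $Y$ and all bad vertices. It can be computed in time $O(n^k)$. Now let $D$ be given. It can meet $W_i$ only if $i<a$, so
\begin{equation}\label{eq:F}
|F|\le5\rho n,\qquad|(F\cup D)\cap S_i|\le5\rho|S_i|,\qquad|(F\cup D)\cap W_i|\le5\rho|W_i|.
\end{equation}

We build the matching in rounds $i=-1,0,\dots,d-1$. Each round has two steps.

\emph{Step 1.} If $i=-1$, put $P_i:=F\setminus D$. If $i\ge0$, then in every leaf contained in $S_i$ add a maximum matching on the uncovered vertices outside $D$. Let $P_i$ be the set of vertices of $S_i\setminus D$ that remain uncovered.

\emph{Step 2.} Cover the vertices $v\in P_i$ one at a time by edges $\{v\}\cup T$ with $T\subseteq W_{i+1}\setminus W_{i+1+a}$. We call the vertices of these sets $T$ \emph{spent}, and we call a leaf \emph{full} once it has at least $\eps Q/8$ spent vertices. Each $T$ must avoid $F\cup D$, the vertices already spent, and the full leaves.

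We show by induction that Step 2 never fails. By construction, a leaf $U$ never has more than $\eps Q/8+k\le\eps|U|/4$ spent vertices. At the start of round $i\ge0$, every covered vertex of $S_i$ is spent or lies in $F$. So Claim~\ref{cl:leaf} applies to each leaf $U\subseteq S_i$ with $|U\cap(F\cup D)|\le\eps|U|/4$. By~\eqref{eq:F}, the other leaves in $S_i$ have at most $20\rho|S_i|/\eps$ vertices in total. Therefore
\[
|P_i|\le3\eta|W_{i+1}|,
\]
and by~\eqref{eq:F} this also holds for $i=-1$.

Up to the end of round $i$, vertices of $W_{i+1}$ are spent only in the rounds $j$ with $i-a<j\le i$. Their number is thus $O(2^a\eta|W_{i+1}|)$. The full leaves in $W_{i+1}$ contain at most $16/\eps$ times as many vertices. Hence the number of vertices of $W_{i+1}$ that $T$ must avoid is at most
\[
|W_{i+1+a}|+5\rho|W_{i+1}|+O(2^a\eta/\eps)|W_{i+1}|\le2^{2-a}|W_{i+1}|.
\]
Every $v\in P_i$ has $\deg(v,W_{i+1})\ge\frac1{4k}\binom{|W_{i+1}|}{k-1}$. For $i=-1$ this follows from~\eqref{eq:vdeg}, and for $i\ge0$ it holds because $v$ is not bad. As $2^{-a}\ll1/k$, a suitable $T$ exists.

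At the end, every vertex outside $D\cup W$ is covered. Step 1 takes constant time per leaf. Step 2 takes time $O(|P_i||W_{i+1}|^{k-1})$ in round $i$. The total is $O(n^k)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:str}}\label{sec:str}

Write $L:=L(\cP)$.

\subsection{The forward implication and the search for a solution}
Take a matching of size $\lfloor n/k\rfloor$. Let $M$ consist of its edges that meet $V_0$, and let $R$ be the set of uncovered vertices. All its other edges have index vectors in $I(\cP)$, so $(M,R)$ is a solution.

To search for a solution, view it as a family of disjoint sets, namely the edges of $M$ and the singletons of $R$. These cover fewer than $p:=k(|V_0|+1)$ vertices. Classify all edges and singletons $e$ by the triple $(|e|,e\cap V_0,\bfi(e))$. There are boundedly many classes. Apply Lemma~\ref{lem:rep} with this $p$ to each of them.

Any member of a solution can be replaced by a kept member of its class that is disjoint from the other members, and the result is again a solution. So it suffices to examine the boundedly many families of kept members. The lattice $L$ comes from a finite list depending only on $k$, so each membership test takes constant time. Thus we find a solution, or learn that there is none, in time $O(n^k)$.

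\subsection{The backward implication}
Let $(M,R)$ be a solution, and choose $Q$ with $1/C\ll1/Q\ll\eps$. Let $Y$ be the union of $V(M)$, $R$, the sets $Z_i$ and the sets $V(M_\bfv)$. Its size is bounded in terms of $K$ and $C$. Obtain $W\subseteq W^*$ from Lemma~\ref{lem:cover}. Note that $V_0\subseteq Y$.

\begin{claim}\label{cl:abs}
In time $O(n^k)$ we can find pairwise disjoint sets $A_S$, one for each $S\subseteq W$ with $\bfi(S)\in L$, together with perfect matchings of $H[A_S]$ and $H[A_S\cup S]$. These sets have bounded size and avoid $W^*\cup V(M)\cup R$.
\end{claim}

\begin{proof}
For each such $S$, write $\bfi(S)=\sum_{\bfv\in I(\cP)}a_\bfv\bfv$ with integers $a_\bfv$. There are only finitely many possibilities for $r$, $I(\cP)$ and $\bfi(S)$. So we can ensure that $\sum|a_\bfv|\le C_0$, where $C_0$ depends only on $k$ and $Q$.

We treat the sets $S$ in turn. Call a vertex \emph{used} if it lies in $V(M)\cup R$ or has already been chosen. Each $A_S$ will have at most $3k^2C_0$ vertices. So the number of used vertices is always at most
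\[
k(|V_0|+1)+2^{2Q}\cdot3k^2C_0<C(|V_0|+1)=g.
\]
By (P3), we can choose $|a_\bfv|$ edges of $M_\bfv$ with no used vertex, for each $\bfv$ in turn. Let $E^+$ consist of the chosen edges with $a_\bfv>0$, and $E^-$ of those with $a_\bfv<0$. Then $S\cup V(E^-)$ and $V(E^+)$ avoid $V_0$ and have the same index vector. So there is a bijection $\pi$ from the first set to the second that maps each vertex to a vertex of the same part.

Let $u\in S\cup V(E^-)$, say $u\in V_i$. By (P2), we can choose in turn unused vertices $z,z'\in Z_i$ such that $u$ is reachable to $z$ and $\pi(u)$ is reachable to $z'$. The vertices $z$ and $z'$ are reachable as well. Since $|W^*|\le\alpha n/2$, we can then choose disjoint sets of unused vertices outside $W^*$,
\[
T_1\in N(u)\cap N(z),\qquad T_2\in N(z)\cap N(z'),\qquad T_3\in N(z')\cap N(\pi(u)).
\]
Put $X_u:=T_1\cup T_2\cup T_3\cup\{z,z'\}$. Matching $T_1,T_2,T_3$ with $u,z,z'$ gives a perfect matching of $X_u\cup\{u\}$. Matching them with $z,z',\pi(u)$ gives one of $X_u\cup\{\pi(u)\}$.

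Let $A_S:=V(E^-)\cup V(E^+)\cup\bigcup_uX_u$. It has at most $kC_0+kC_0(3k-1)=3k^2C_0$ vertices. The edges of $E^-$ and the matchings of the sets $X_u\cup\{\pi(u)\}$ form a perfect matching of $A_S$. The edges of $E^+$ and the matchings of the sets $X_u\cup\{u\}$ form a perfect matching of $A_S\cup S$. We made boundedly many choices, each in time $O(n^k)$.
\end{proof}

Apply Lemma~\ref{lem:cover} with $D:=V(M)\cup R\cup\bigcup_SA_S$. We get a matching $M'$ in $H-D$ whose uncovered set $S_0:=V\setminus(D\cup V(M'))$ lies in $W$. The matching $M'$ and the perfect matchings of the sets $A_S$ all lie in $H-V_0$, so their edges have index vectors in $L$. Hence
\[
\bfi(S_0)=\bfi\big(V\setminus(V(M)\cup R)\big)-\bfi(V(M'))-\sum_S\bfi(A_S)\in L.
\]
Take $M$, $M'$, the perfect matching of $A_{S_0}\cup S_0$, and the perfect matchings of $A_S$ for $S\ne S_0$. Together they form a perfect matching of $H-R$, which has size $\lfloor n/k\rfloor$. The total time is $O(n^k)$. \qed

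\section{Proof of Theorem~\ref{thm:ext}}\label{sec:ext}

Choose $\xi$ with $\sigma\ll\xi\ll1/k$, and put $\tau:=\sqrt\sigma$. Let $B_0$ be the given $\sigma$-sparse set, and compute
\[
A:=\{v\in V:\deg(v,B_0)\ge\xi n^{k-1}\},\qquad B:=V\setminus A,\qquad t:=|A|-s.
\]
The bound on $e(B_0)$ gives $|B_0\setminus B|\le k\sigma n/\xi$, and Lemma~\ref{lem:sparse}(2) gives $|B\setminus B_0|=O(\sigma n)$. So $|B\triangle B_0|\le\tau n/2$, and $B$ is $\tau$-sparse. By Lemma~\ref{lem:sparse}(1), $|t|=O(\tau n)$.

Define the \emph{excess} of a $k$-set $e$ by $\ex(e):=|e\cap A|-1$. The excess of a matching is the sum of the excesses of its edges. We have the following properties.
\begin{enumerate}[label=$(\mathrm E\arabic*)$]
\item Every $v\in A$ has $\deg(v,B)\ge\xi n^{k-1}/2$, and every $v\in B$ has $\deg(v,B)\le2\xi n^{k-1}$.
\item All but $O(\tau n/\xi)$ vertices of $A$ lie in at most $\xi n^{k-1}$ non-edges of excess $0$.
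\item Every $v\in B$ lies in $O(\xi n^{k-1})$ non-edges of excess $0$.
\end{enumerate}
Property (E1) follows from the definition of $A$, and (E2) follows from Lemma~\ref{lem:sparse}(2). For (E3), count the pairs $(S,e)$ in which $S$ is an $\ell$-set with $v\in S\subseteq B$ and $e\supseteq S$ is a non-edge. There are at most $\binom{|B|-1}{\ell-1}((1-1/k)^m+\sigma)\binom{n-\ell}m$ such pairs. By (E1), the non-edges inside $B$ contribute at least $\binom{|B|-1}{\ell-1}\binom{|B|-\ell}m-O(\xi n^{k-1})$. These two bounds differ by $O(\xi n^{k-1})$. Each non-edge of excess $0$ containing $v$ has $k-1\ge\ell$ vertices in $B$, so it contributes at least one further pair. This proves (E3).

\subsection{Balancing}
Let $M$ be a matching, and let $R$ be a set of $n-ks$ vertices outside $V(M)$. Call $(M,R)$ \emph{balanced} if
\begin{equation}\label{eq:bal}
\ex(M)+|R\cap A|=t.
\end{equation}
This says that $A$ contains exactly $s-|M|$ of the $k(s-|M|)$ vertices outside $V(M)\cup R$. In particular, every matching of size $s$ forms a balanced pair with its set of uncovered vertices.

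\begin{claim}\label{cl:finish}
Given a balanced pair $(M,R)$ with $|M|=O(\tau n)$, we can extend $M$ to a matching of size $s$ in time $O(n^k)$.
\end{claim}

\begin{proof}
Greedily cover the remaining exceptional vertices in (E2) by edges of excess $0$, avoiding $V(M)\cup R$. This is possible by (E1), since $\tau/\xi\ll\xi$. The pair stays balanced. So the remaining vertices split into $k$ classes of equal size $N\ge n/(2k)$, one inside $A$ and the others inside $B$. Call a $k$-set \emph{crossing} if it has one vertex in each class. By (E2) and (E3), every remaining vertex lies in $O(\xi N^{k-1})$ crossing non-edges. Hence a greedy maximal matching $M'$ of crossing edges has size at least $N/2$.

We enlarge $M'$ by the switching of Daykin and H\"aggkvist~\cite{DH}. Index the classes by $\mathbb Z_k$, and write $e(i)$ for the vertex of a crossing set $e$ in class $i$. Let $e_0$ be a crossing set of uncovered vertices. For distinct $e_1,\dots,e_{k-1}\in M'$, the sets
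\[
f_j:=\{e_{i+j}(i):i\in\mathbb Z_k\},\qquad j\in\mathbb Z_k,
\]
partition $e_0\cup\dots\cup e_{k-1}$. For fixed $j$, the set $f_j$ contains a fixed vertex of $e_0$ and determines $(e_1,\dots,e_{k-1})$. So only $O(\xi N^{k-1})$ of the at least $(N/2-k)^{k-1}$ choices make some $f_j$ a non-edge. In time $O(n^{k-1})$ we find a choice for which all the $f_j$ are edges, and we replace $e_1,\dots,e_{k-1}$ by them. After at most $N$ such steps, all the classes are covered.
\end{proof}

It remains to find a balanced pair with $|M|=O(\tau n)$, or to show that there is no matching of size $s$. Unless stated otherwise, $R$ is chosen inside $B$.

\subsection{The case $t\le0$}
Only edges inside $B$ have negative excess, and their excess is $-1$. By~\eqref{eq:bal}, a matching of size $s$ has at least $|t|$ edges inside $B$. Conversely, $|t|$ disjoint edges inside $B$ give a balanced pair. So we must decide whether $H[B]$ has a matching of size $|t|$.

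Greedily find a maximal matching of $H[B]$. We are done if it has at least $|t|$ edges. Otherwise, (E1) gives $e(B)\le2k\xi|t|n^{k-1}$. On the other hand, $|B|=n-s+|t|$. By~\eqref{eq:deg}, the number of edges of $H[B]$ containing any given $\ell$-subset of $B$ is at least
\[
\binom{n-s+|t|-\ell}m-\binom{n-s-\ell}m-cn^{m-1}\ge|t|\binom{n-s-\ell}{m-1}-cn^{m-1}.
\]
Averaging over these $\ell$-sets, we obtain
\[
|t|\binom{n-s-\ell}{m-1}-cn^{m-1}\le O(\xi|t|n^{m-1}).
\]
Since $\xi\ll1/k$, it follows that $|t|=O(c)$. Lemma~\ref{lem:pack} now settles the question in time $O(n^k)+2^{O(c)}$.

\subsection{The case $t>0$}
Greedily find a maximal matching among the edges of excess $1$. If it has at least $t$ edges, then $t$ of them give a balanced pair. Otherwise $H$ has at most $ktn^{k-1}=O(\tau n^k)$ edges of excess $1$. There are $\Omega(n^k)$ $k$-sets of excess $1$, and each has $k-2$ vertices in $B$. So Lemma~\ref{lem:sparse}(2) forces $\ell=k-1$.

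Every $(k-1)$-set with exactly two vertices in $A$ now lies in at least $n/(2k)$ edges, each of excess $1$ or $2$. Hence $H$ has $\Omega(n^k)$ edges of excess $2$. We can therefore greedily choose any $O(\tau n)$ disjoint edges of excess $2$, while avoiding any $k$ given vertices.

If $t$ is even, take $t/2$ such edges. If $t$ is odd and $n>ks$, put one vertex of $A$ into $R$ and take $(t-1)/2$ such edges. In both cases we have a balanced pair.

Finally, let $t$ be odd and $n=ks$. Search for an edge $e$ whose excess is odd and at most $t$. If there is one, then $e$ and $(t-\ex(e))/2$ further edges of excess $2$ give a balanced pair. If there is none, then $H$ has no perfect matching. Indeed, in that case no edge has excess $-1$, so all excesses are nonnegative. A perfect matching would have total excess $t$, and would thus contain an edge whose excess is odd and at most $t$.

Every step in this case takes time $O(n^k)$. This completes the proof. \qed

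\begin{thebibliography}{99}

\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.

\bibitem{AYZ} N. Alon, R. Yuster and U. Zwick, Color-coding, \emph{J. ACM} 42 (1995), 844--856.

\bibitem{vB} R. van Bevern, Towards optimal and expressive kernelization for $d$-hitting set, \emph{Algorithmica} 70 (2014), 129--147.

\bibitem{CLZ} M. Cao, H. Liu and H. Zhang, A near-optimal linear range for the Erd\H os matching conjecture, arXiv:2608.19118.

\bibitem{CM} B. Chazelle and J. Matou\v sek, On linear-time deterministic algorithms for optimization problems in fixed dimension, \emph{J. Algorithms} 21 (1996), 579--597.

\bibitem{DH} D. E. Daykin and R. H\"aggkvist, Degrees giving independent edges in a hypergraph, \emph{Bull. Austral. Math. Soc.} 23 (1981), 103--109.

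\bibitem{DM} R. Dwivedi and L. Mackey, Kernel thinning, \emph{J. Mach. Learn. Res.} 25 (2024).

\bibitem{Edm} J. Edmonds, Paths, trees, and flowers, \emph{Canad. J. Math.} 17 (1965), 449--467.

\bibitem{Fel} M. R. Fellows, C. Knauer, N. Nishimura, P. Ragde, F. Rosamond, U. Stege, D. M. Thilikos and S. Whitesides, Faster fixed-parameter tractable algorithms for matching and packing problems, \emph{Algorithmica} 52 (2008), 167--176.

\bibitem{FJ} A. Ferber and V. Jain, Uniformity-independent minimum degree conditions for perfect matchings in hypergraphs, arXiv:1903.12207.

\bibitem{FLZ} J. Fox, L. M. Lov\'asz and Y. Zhao, A fast new algorithm for weak graph regularity, \emph{Combin. Probab. Comput.} 28 (2019), 777--790.

\bibitem{Fu} W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.

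\bibitem{GH} L. Gan and J. Han, On the Keevash--Knox--Mycroft conjecture, arXiv preprint, 2022.

\bibitem{GHH} L. Gan, J. Han and J. Hu, An algorithmic version of the Hajnal--Szemer\'edi theorem, arXiv preprint, 2023.

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, \emph{Mem. Amer. Math. Soc.} 284 (2023).

\bibitem{Gru} B. Gr\"unbaum, Partitions of mass-distributions and of convex bodies by hyperplanes, \emph{Pacific J. Math.} 10 (1960), 1257--1261.

\bibitem{Han} J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, \emph{Trans. Amer. Math. Soc.} 369 (2017), 5197--5218.

\bibitem{HK} J. Han and P. Keevash, Finding perfect matchings in dense hypergraphs, \emph{Proc. SODA} 2020.

\bibitem{HLWY} J. Han, H. Lu, B. Wang and F. Yuan, Exact minimum $d$-degree thresholds for hypergraph perfect matchings, arXiv:2608.21347.

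\bibitem{HT} J. Han and A. Treglown, The complexity of perfect matchings and packings in dense hypergraphs, \emph{J. Combin. Theory Ser. B} 141 (2020), 72--104.

\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane, Which problems have strongly exponential complexity?, \emph{J. Comput. System Sci.} 63 (2001), 512--530.

\bibitem{JKN} B. M. P. Jansen, L. Kozma and J. Nederlof, Hamiltonicity below Dirac's condition, \emph{Proc. WG} 2019.

\bibitem{JLL} K. Jansen, F. Land and K. Land, Bounding the running time of algorithms for scheduling and packing problems, \emph{SIAM J. Discrete Math.} 30 (2016), 343--366.

\bibitem{Kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} 8 (1996), 149--157.

\bibitem{Karp} R. M. Karp, Reducibility among combinatorial problems, in \emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.

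\bibitem{KRS} M. Karpi\'nski, A. Ruci\'nski and E. Szyma\'nska, Computational complexity of the perfect matching problem in hypergraphs with subcritical density, \emph{Internat. J. Found. Comput. Sci.} 21 (2010), 905--924.

\bibitem{KKM} P. Keevash, F. Knox and R. Mycroft, Polynomial-time perfect matchings in dense hypergraphs, \emph{Adv. Math.} 269 (2015), 265--334.

\bibitem{LM} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} 31 (2015), 679--712.

\bibitem{LYY} H. Lu, X. Yu and X. Yuan, Nearly perfect matchings in uniform hypergraphs, \emph{SIAM J. Discrete Math.} 35 (2021).

\bibitem{MS} A. Milojevi\'c and B. Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.

\bibitem{NW} Nie and Wei, preprint on Feige's conjecture, 2026, as cited in~\cite{HLWY,MS}.

\bibitem{Szy} E. Szyma\'nska, The complexity of almost perfect matchings and other packing problems in uniform hypergraphs with high codegree, \emph{European J. Combin.} 34 (2013), 632--646.

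\end{thebibliography}

\end{document}
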